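# Source problems for Schrödinger operators with singular potentials: a short proof by summation over scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, let $\Sigma\subset\Omega$ be a compact submanifold, and let $L_\mu=\Delta+\mu\,\mathrm{dist}(\cdot,\Sigma)^{-2}$. Gkikas and Nguyen proved that $-L_\mu u=g(u)+\tau$, with boundary measure $\nu$, is solvable when $g$ is subcritical and the data are small. We give a short proof. The Green and Martin kernels are written as one sum over dyadic scales. Hölder's inequality on each scale gives the weak Lebesgue estimate, and monotone iteration gives the solution. The same sum yields their necessary and sufficient conditions for $g(u)=u^p$.

*Key words: Hardy potentials, source terms, measure data, weak Lebesgue spaces, capacities*

*Mathematics Subject Classification: 35J10, 35J25, 35J61, 35J75*

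## 1. Introduction

### 1.1. Motivation and aim

A potential that blows up like the inverse square of the distance to a submanifold $\Sigma$ changes the Green kernel near $\Sigma$. The kernel then behaves differently near $\Sigma$, near $\partial\Omega$ and in between, and for one value of the parameter it acquires a logarithm. In the study of source problems by Gkikas and Nguyen [GN2], these regimes are treated one by one. Our aim is to prove their main existence theorem, and then their criteria for power nonlinearities, by an argument that handles all regimes together.

### 1.2. Background and main results

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain. Let $\Sigma\subset\Omega$ be a compact $C^2$ submanifold without boundary, of dimension $0\le k<N-2$, with $\Sigma=\{0\}$ if $k=0$. Put
$$X=\Omega\setminus\Sigma,\qquad d=\mathrm{dist}(\cdot,\partial\Omega),\qquad d_\Sigma=\mathrm{dist}(\cdot,\Sigma),\qquad L_\mu=\Delta+\mu d_\Sigma^{-2},$$
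$$H=\tfrac{N-k-2}{2},\qquad \alpha_\pm=H\pm\sqrt{H^2-\mu},\qquad \alpha=\alpha_-,\qquad \phi=d\,d_\Sigma^{-\alpha}.$$

*As in [GN2], we always assume that $\mu\le H^2$ and that the first eigenvalue $\lambda_\mu$ of $-L_\mu$ is positive.* The first eigenfunction satisfies $\phi_\mu\approx\phi$ (see [GN1, Section 2.2]). We write $G,K$ for the Green and Martin kernels of $-L_\mu$ in $X$, and $\mathbb G,\mathbb K$ for the corresponding integral operators.

Let $g:\mathbb R\to\mathbb R$ be continuous and nondecreasing, with $g(0)=0$. For $\rho,\sigma\ge0$ we consider
$$-L_\mu u=g(u)+\rho\tau\ \text{ in }X,\qquad \mathrm{tr}(u)=\sigma\nu\ \text{ on }\partial\Omega\cup\Sigma. \tag{1.1}$$

**Definition 1.1.** Let $\tau\in\mathfrak M(X;\phi)$ and $\nu\in\mathfrak M(\partial\Omega\cup\Sigma)$. A *weak solution* of (1.1) is a function $u$ such that $u,g(u)\in L^1(X;\phi)$ and
$$-\int_X uL_\mu\zeta\,dx=\int_X g(u)\zeta\,dx+\rho\int_X\zeta\,d\tau-\sigma\int_X\mathbb K[\nu]L_\mu\zeta\,dx$$
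for all $\zeta\in H^1_{loc}(X)$ with $\zeta/\phi_\mu\in H^1(\Omega;\phi_\mu^2)$ and $L_\mu\zeta/\phi_\mu\in L^\infty(\Omega)$.

One statement covers all the cases in [GN2]. Fix
$$0\le\gamma\le1,\qquad \min\{0,-\alpha\}\le\kappa\le-\alpha,$$
and put
$$\varphi=d^\gamma d_\Sigma^\kappa,\qquad b=\max\{\gamma,\kappa\},\qquad q=\frac{N+b}{N+b-2}.$$
Note that $\phi\lesssim\varphi$. We call $(\tau,\nu)$ *admissible* if $\tau\in\mathfrak M(X;\varphi)$, $\nu\in\mathfrak M(\partial\Omega\cup\Sigma)$, and
$$|\nu|(\partial\Omega)=0\ \text{ unless }\gamma=1,\qquad |\nu|(\Sigma)=0\ \text{ unless }\kappa=-\alpha .$$
The measures may change sign.

**Theorem 1.2 (Main theorem).** *Assume that, for some $a>0$ and $\tilde q>1$,*
$$\Lambda_g:=\int_1^\infty s^{-q-1}\big(g(s)-g(-s)\big)\,ds<\infty,\qquad |g(s)|\le a|s|^{\tilde q}\ \text{ for }|s|\le1. \tag{1.2}$$
*There are $\varepsilon_0,C>0$, depending only on $N,\Omega,\Sigma,\mu,\gamma,\kappa,\Lambda_g,a,\tilde q$, with the following property. If $(\tau,\nu)$ is admissible and*
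$$\varepsilon:=\rho\|\tau\|_{\mathfrak M(X;\varphi)}+\sigma\|\nu\|_{\mathfrak M(\partial\Omega\cup\Sigma)}\le\varepsilon_0,$$
*then (1.1) has a weak solution with*
$$\|u\|_{L^q_w(X;\phi_\mu)}+\|u\|_{L^q_w(X;\varphi)}\le C\varepsilon .$$
*This solution is nonnegative if $\tau,\nu\ge0$.*

The main theorem of [GN2] (Theorem 1.2 there) and its variants (Theorem 1.3 there) are the following cases.

| Result in [GN2] | Setting | $(\gamma,\kappa)$ | $q$ |
|---|---|---|---|
| 1.2(i), 1.3(i) | $\mu>0$, $\nu$ carried by $\Sigma$ or zero | $(\gamma,-\alpha)$ | $\frac{N+\gamma}{N+\gamma-2}$ |
| 1.2(ii) | $\mu>0$, any $\nu$ | $(1,-\alpha)$ | $\frac{N+1}{N-1}$ |
| 1.3(ii) | $\mu\le0$, $\nu=0$ | $(\gamma,\kappa)$ | $\min\{\frac{N+\gamma}{N+\gamma-2},\frac{N+\kappa}{N+\kappa-2}\}$ |
| 1.3(iii) | $\tau=0$, $\nu$ carried by $\Sigma$ | $(1,-\alpha)$ | $\min\{\frac{N+1}{N-1},\frac{N-\alpha}{N-\alpha-2}\}$ |
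| 1.3(iv) | $\tau=0$, $\nu$ carried by $\partial\Omega$ | $(1,\min\{0,-\alpha\})$ | $\frac{N+1}{N-1}$ |

In the second row we use $d\lesssim d^\gamma$ to bound the norm of $\tau$. The statement in [GN2] does not list $a$ among the parameters, but the constants in its proof depend on $a$, and they must (Remark 4.2).

The proof in [GN2] estimates level sets for several families of kernels. It then truncates $g$, proves compactness through local Sobolev bounds, applies Schauder's theorem, and removes the truncation by Vitali's theorem. This scheme goes back to Chen, Felmer and Véron [CFV], who do not assume that $g$ is monotone. It is also used in the later work [GN3] on gradient-dependent sources.

We keep from [CFV] the idea of an invariant ball in a weak Lebesgue space, and combine it with classical monotone iteration (see [BV] and [V, Section 4]). No approximation or compactness is then needed. All the kernel estimates reduce to one computation, Proposition 3.1. The only external input for Theorem 1.2 is the linear theory of [GN1], which is also the starting point of [GN2]. No result of [GN2] is used.

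The computation rests on the following kernel. For a weight $\psi=d^{\beta_1}d_\Sigma^{\beta_2}$ and $s>0$, write
$$\psi(x,s)=(s+d(x))^{\beta_1}(s+d_\Sigma(x))^{\beta_2}.$$
With $R=2\,\mathrm{diam}\,\Omega$ and $s_j=2^{-j}R$, put
$$P(x,s)=\frac{s^{2-N}}{\phi(x,s)^2},\qquad J(x,y)=\sum_{j\ge0}P(x,s_j)\,\mathbf 1_{\{|x-y|<s_j\}},\qquad \mathbb J\eta(x)=\int_{\overline\Omega}J(x,y)\,d\eta(y).$$
This is a discrete form of the familiar expression $\int s\,ds/\mathrm{Vol}(B(x,s))$ for Green functions [LY], with volume measured by $\phi^2dx$.

The same kernel settles the power case. For $p>1$, let $d\omega=\phi^{p+1}dx$ on $X$, and for $E\subset\overline\Omega$ put
$$\mathrm{Cap}(E)=\inf\Big\{\int f^{p'}d\omega:\ f\ge0,\ \mathbb J[f\omega]\ge1\text{ on }E\Big\}.$$
The Bessel capacities $\mathrm{Cap}^\Gamma_{\theta,p'}$ on a manifold $\Gamma$ are recalled in Section 5.3.

**Theorem 1.3.** *Let $p>1$ and $(p-1)\alpha<2$. Let $\tau\in\mathfrak M^+(X;\phi)$ and $\nu\in\mathfrak M^+(\partial\Omega\cup\Sigma)$ be not both zero. Put $w=\mathbb G[\tau]+\mathbb K[\nu]$ and $\lambda=\phi\tau+\nu$. The following statements are equivalent.*

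1. *The equation $u=\mathbb G[u^p]+\varepsilon w$ has a positive, a.e. finite solution for some (equivalently, every small) $\varepsilon>0$.*
2. *$\int_{E\cap X}\big(\mathbb G[\mathbf 1_E\tau]+\mathbb K[\mathbf 1_E\nu]\big)^p\phi\,dx\le C\lambda(E)$ for all Borel sets $E\subset\overline\Omega$.*
3. *$\mathbb G[w^p]\le Cw<\infty$ a.e. in $X$.*
4. *$\lambda(E)\le C\,\mathrm{Cap}(E)$ for all Borel sets $E\subset\overline\Omega$.*

*Suppose also that $\tau=0$ and that $\nu$ is carried by $\Gamma$, where either*
$$\Gamma=\partial\Omega,\quad\theta=\frac2p,\qquad\text{or}\qquad \Gamma=\Sigma,\quad k\ge1,\quad\theta=\frac{2-(p-1)\alpha_+}{p}>0 .$$
*Then statements 1–4 are also equivalent to:*

5. *$\nu(E)\le C\,\mathrm{Cap}^\Gamma_{\theta,p'}(E)$ for all Borel sets $E\subset\Gamma$.*

This contains [GN2, Theorems 1.4–1.6]. Indeed, for $\mu<(N-2)^2/4$ the proof of Lemma 2.3 shows that $J(x,y)\approx P(x,|x-y|)$, which is comparable to the kernel $\mathcal N_{2\alpha}$ defining the capacity in [GN2]. The value $\mu=(N-2)^2/4$ is allowed here with no restriction on the support of $\tau$.

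In [GN2, Theorems 1.5 and 1.6], statement 2 is printed for subsets $E$ of $\partial\Omega\cup\Sigma$, for which the integral vanishes. It has to be read for $E\subset\overline\Omega$, as it is in the proofs there.

Criteria of this form are due to Kalton and Verbitsky [KV], and were applied to boundary data in [BHNV]. In [GN2] they are obtained by verifying the hypotheses of the theorem of [KV]. We prove them directly. The maximal function argument and the splitting into small and large scales are adapted from [KV], [VW] and [PV]. Lemma 5.2 is an elementary case of the Wolff-type inequalities of [HW] and [COV].

**Organization of the paper.** Section 2 recalls the linear theory and compares $G$ and $K$ with $J$. Section 3 proves the weak Lebesgue estimate, and Section 4 completes the proof of Theorem 1.2. Section 5, which is not needed for Theorem 1.2, proves Theorem 1.3.

### 1.3. Notations

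- $A\lesssim B$ means $A\le cB$ with $c$ depending only on the fixed parameters, and $A\approx B$ means $A\lesssim B\lesssim A$. We write $p'=p/(p-1)$.
- $\mathfrak M(X;\psi)$ is the space of Radon measures on $X$ with norm $\int\psi\,d|\tau|<\infty$. The space $\mathfrak M(\partial\Omega\cup\Sigma)$ consists of the finite measures, with the total variation norm. A superscript $+$ denotes the positive cone.
- $B_j(x)=\{y\in\overline\Omega:|x-y|<s_j\}$ for $j\ge0$, and $B_{-1}(x)=B_0(x)=\overline\Omega$.
- For $dm=\psi\,dx$,
$$\|f\|_{L^q_w(X;\psi)}=\sup_{m(E)>0}\ m(E)^{-1/q'}\int_E|f|\,dm .$$
This norm lies between $\sup_{s>0}s\,m(|f|>s)^{1/q}$ and $q'$ times that quantity.

## 2. Preliminaries

### 2.1. Weights

We use repeatedly that $d+d_\Sigma\approx1$ on $\overline\Omega$. Since $d$ and $d_\Sigma$ are Lipschitz, every weight $\psi=d^{\beta_1}d_\Sigma^{\beta_2}$ satisfies
$$\psi(x,s)\approx\psi(y,t)\qquad\text{if }|x-y|\lesssim s\approx t. \tag{2.1}$$
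In particular $J(x,y)\approx J(y,x)$.

**Lemma 2.1.** *If $\beta_1\ge0$ and $\beta_2>k-N$, then for $x\in\overline\Omega$ and $j\ge0$,*
$$\int_{B_j(x)}\psi\,dy\approx s_j^N\,\psi(x,s_j).$$

*Proof.* It suffices to treat small $s=s_j$, since both sides are then $\approx1$ for the finitely many remaining radii. A small ball is far from one of $\partial\Omega$ and $\Sigma$. So only one factor $d_\Gamma^\beta$ of $\psi$ matters, where $\Gamma$ is the other set and $d_\Gamma=\mathrm{dist}(\cdot,\Gamma)$.

If $d_\Gamma(x)\ge2s$, then $d_\Gamma\approx d_\Gamma(x)$ on the ball and the claim follows. Otherwise, flatten $\Gamma$ to $\{z''=0\}$ by a bi-Lipschitz chart. We must then integrate $|z''|^\beta$ over a ball of radius $\approx s$ whose centre is within distance $\lesssim s$ of $\{z''=0\}$. If $\Gamma=\partial\Omega$, the ball is intersected with a half-space containing its centre. By scaling, the integral is $\approx s^{N+\beta}$, because $\beta>-\mathrm{codim}\,\Gamma$. ∎

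### 2.2. Green function and Martin kernel

We always have $2\alpha\le N-2$. Equality holds only if $\Sigma=\{0\}$ and $\mu=(N-2)^2/4$, which we call the *critical case*.

**Proposition 2.2** ([GN1]). *Let $x\in X$ and $r=|x-y|>0$.*

*(i) For $y\in X$, outside the critical case,*
$$G(x,y)\approx r^{2-N}\min\Big\{1,\frac{d(x)d(y)}{r^2}\Big\}\min\Big\{1,\frac{d_\Sigma(x)d_\Sigma(y)}{r^2}\Big\}^{-\alpha}.$$
*In the critical case, the term $(|x||y|)^{-\alpha}\ln^+\frac{d(x)d(y)}{r^2}$ is added on the right.*

*(ii) $K(x,y)\approx\phi(x)r^{-N}$ for $y\in\partial\Omega$, and $K(x,y)\approx\phi(x)r^{2-N+2\alpha}$ for $y\in\Sigma$. In the critical case the latter is replaced by $K(x,0)\approx\phi(x)\ln(R/r)$.*

*(iii) For $\tau\in\mathfrak M(X;\phi)$ and $\nu\in\mathfrak M(\partial\Omega\cup\Sigma)$, the unique weak solution of $-L_\mu u=\tau$, $\mathrm{tr}(u)=\nu$, is $\mathbb G[\tau]+\mathbb K[\nu]$.*

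By (iii), $u$ is a weak solution of (1.1) as soon as $g(u)\in L^1(X;\phi)$ and
$$u=\mathbb G[g(u)]+\rho\,\mathbb G[\tau]+\sigma\,\mathbb K[\nu]\quad\text{a.e. in }X. \tag{2.2}$$

**Lemma 2.3.** *For $x\in X$ and $y\ne x$, in all cases,*
$$G(x,y)\approx\phi(x)\phi(y)J(x,y)\quad(y\in X),\qquad K(x,y)\approx\phi(x)J(x,y)\quad(y\in\partial\Omega\cup\Sigma).$$

*Proof.* For $y\in\partial\Omega$ we have $P(y,s)\approx s^{-N}$, and for $y\in\Sigma$ we have $P(y,s)\approx s^{2-N+2\alpha}$. Summing over $s_j>r$ and using $J(x,y)\approx J(y,x)$ gives the claim for $K$.

For $G$, note that $\max\{r^2,d(x)d(y)\}\approx(r+d(x))^2$, and likewise for $d_\Sigma$. Hence
$$\frac{G(x,y)}{\phi(x)\phi(y)}\approx P(x,r)+Q,$$
where $Q=(r+d(x))^{-2}\ln^+\frac{d(x)d(y)}{r^2}$ in the critical case and $Q=0$ otherwise.

Outside the critical case, $s^{N-2-2\max\{\alpha,0\}}P(x,s)$ is nonincreasing in $s$, and the exponent is positive. So the sum defining $J$ is comparable to its last term, and $J(x,y)\approx P(x,r)$.

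In the critical case, $P(x,s)=(1+|x|/s)^{N-2}(s+d(x))^{-2}$. Let $c=d(0)/2$.

- If $|x|\ge c$, then $P(x,s)\approx s^{2-N}(s+d(x))^{-2}$. So again $J(x,y)\approx P(x,r)$, and $Q\lesssim P(x,r)$.
- If $|x|<c$, then $P(x,s)\approx1+(|x|/s)^{N-2}$, so $J(x,y)\approx P(x,r)+\ln(R/r)$. Moreover $\ln(R/r)\approx1+Q$, because $d(x)\ge c$, and $d(y)\ge c/2$ when $r<c/2$. As $P(x,r)\gtrsim1$, the claim follows. ∎

## 3. Weak Lebesgue estimates

In this section and the next, $dm=\varphi\,dx$ and $\|\cdot\|=\|\cdot\|_{L^q_w(X;\varphi)}$. The measure $m$ is finite by Lemma 2.1.

**Proposition 3.1.** *There is a constant $C_1$ such that, for all admissible $(\tau,\nu)$,*
$$\big\|\mathbb G[|\tau|]+\mathbb K[|\nu|]\big\|\le C_1\big(\|\tau\|_{\mathfrak M(X;\varphi)}+\|\nu\|_{\mathfrak M(\partial\Omega\cup\Sigma)}\big).$$

*Proof.* The quotient $\phi/\varphi=d^{1-\gamma}d_\Sigma^{-\alpha-\kappa}$ has nonnegative exponents. So for $0<s\le R$, the ratio $\phi(y,s)/\varphi(y,s)$ is at least $\phi(y)/\varphi(y)$ when $y\in X$. The same ratio is $\approx1$ on the part of $\partial\Omega\cup\Sigma$ that $\nu$ is allowed to charge. Lemma 2.3 therefore gives
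$$\mathbb G[|\tau|](x)+\mathbb K[|\nu|](x)\lesssim\int_{\overline\Omega}\sum_{j\ge0}F_j(x,y)\,d\big(\varphi|\tau|+|\nu|\big)(y),$$
where
$$F_j(x,y)=\frac{s_j^{2-N}\,\phi(x)}{\phi(y,s_j)\,\varphi(y,s_j)}\,\mathbf 1_{B_j(y)}(x).$$
By Tonelli's theorem, it suffices to prove that
$$\sum_{j\ge0}\int_EF_j(x,y)\,dm(x)\lesssim m(E)^{2/(N+b)}=m(E)^{1/q'} \tag{3.1}$$
for all $y\in\overline\Omega$ and all Borel sets $E\subset X$.

Let $1\le\ell\le\frac{N+1}{N-2}$. Lemma 2.1 applies to $\phi^\ell\varphi$, because $\kappa-\alpha\ell>k-N$. This inequality is clear if $\alpha\le0$. If $\alpha>0$, then $\kappa=-\alpha$ and
$$\alpha(\ell+1)<\frac{N-k-2}{2}\cdot\frac{2N}{N-2}\le N-k .$$
Also $\varphi(y,s)\gtrsim s^b$ for $s\le R$, since one of $d(y)$, $d_\Sigma(y)$ is $\approx1$. Hence
$$\int_XF_j(x,y)^\ell\,dm(x)\approx s_j^{2\ell}\big(s_j^N\varphi(y,s_j)\big)^{1-\ell}\lesssim s_j^{2\ell-(N+b)(\ell-1)}.$$

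Put $t=m(E)^{1/(N+b)}$. We use this bound with $\ell=1$, and with $\ell=\frac{N+1}{N-2}$ together with Hölder's inequality. This gives
$$\int_EF_j(x,y)\,dm(x)\lesssim s_j^2\min\Big\{1,\ (t/s_j)^{3(N+b)/(N+1)}\Big\}.$$
Since $N\ge3$, the exponent $3(N+b)/(N+1)$ exceeds $2$. So the sums over $s_j\le t$ and over $s_j>t$ are both geometric, and both are $\lesssim t^2$. This proves (3.1). ∎

Cutting the sum at a well-chosen radius is Hedberg's device [H]. The weight $\varphi$ appears on both sides of Proposition 3.1, and this is what allows the estimate to be iterated when $\gamma<1$.

## 4. General nonlinearities

Put $h(s)=g(s)-g(-s)$ for $s\ge0$. This function is continuous and nondecreasing, and $|g(s)|\le h(|s|)$. Let $q_0=\min\{q,(1+\tilde q)/2\}$, so that $1<q_0<\tilde q$.

**Lemma 4.1.** *Under (1.2) there is a constant $C_2$ such that*
$$\int_Xh(|v|)\,dm\le C_2\,t^{q_0}\qquad\text{whenever }\|v\|\le t\le1 .$$

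*Proof.* We have $m(|v|>s)\le\min\{m(X),(t/s)^q\}\lesssim(t/s)^{q_0}$. Therefore
$$\int_Xh(|v|)\,dm\le\sum_{j\in\mathbb Z}h(2^{j+1})\,m(|v|>2^j)\lesssim a\,t^{q_0}\sum_{j<0}2^{j(\tilde q-q_0)}+t^q\sum_{j\ge0}2^{-jq}h(2^{j+1}).$$
The first series converges. The second is $\lesssim\Lambda_g$, since $h$ is nondecreasing. Finally $t^q\le t^{q_0}$. ∎

**Proof of Theorem 1.2.** Put $t=2C_1\varepsilon$. Choose $\varepsilon_0$ so that $\varepsilon\le\varepsilon_0$ implies $t\le1$ and $C_1C_2t^{q_0}\le t/2$. By Proposition 3.1, the function $W=\rho\,\mathbb G[|\tau|]+\sigma\,\mathbb K[|\nu|]$ satisfies $\|W\|\le t/2$.

*Step 1: a barrier.* Define $U_0=0$ and $U_{n+1}=\mathbb G[h(U_n)]+W$. This sequence is nondecreasing. If $\|U_n\|\le t$, then Proposition 3.1 and Lemma 4.1 give
$$\|U_{n+1}\|\le C_1C_2t^{q_0}+t/2\le t .$$
By monotone convergence, $U=\lim U_n$ satisfies
$$\|U\|\le t,\qquad h(U)\in L^1(m),\qquad U=\mathbb G[h(U)]+W .$$

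*Step 2: the solution.* For $|v|\le U$ put
$$Tv=\mathbb G[g(v)]+\rho\,\mathbb G[\tau]+\sigma\,\mathbb K[\nu].$$
The map $T$ preserves order, and $|Tv|\le\mathbb G[h(U)]+W=U$. Start from $u_0=-U$, or from $u_0=0$ if $\tau,\nu\ge0$. In both cases $u_0\le Tu_0$. So $u_n=T^nu_0$ increases a.e. to a function $u$ with $|u|\le U$.

Since $|g(u_n)|\le h(U)$, dominated convergence gives $u=Tu$ at every point where $U$ is finite. This is (2.2). Moreover $g(u)\in L^1(m)\subset L^1(X;\phi)$, so $u$ is a weak solution.

Finally $\|u\|\le2C_1\varepsilon$. The bound in $L^q_w(X;\phi_\mu)$ follows by comparing distribution functions, since $\phi_\mu\lesssim\varphi$. ∎

**Remark 4.2.** The threshold must depend on $a$. For $0<\delta\le1$ let $g(s)=\lambda_\mu s^+\min\{1,s/\delta\}$. Then $\Lambda_g$ and $\tilde q=2$ do not depend on $\delta$, and $g(s)\ge\lambda_\mu(s-\delta)$. If $\tau,\nu\ge0$, the test function $\zeta=\phi_\mu$ shows that a solution can exist only if $\rho\int\phi_\mu\,d\tau\le\delta\lambda_\mu\int\phi_\mu\,dx$.

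## 5. Power case

Throughout this section $p>1$ and $(p-1)\alpha<2$.

### 5.1. Sums over scales

For a finite measure $\eta\ge0$ on $\overline\Omega$ and $x\in\overline\Omega$, put
$$A_j(x)=P(x,s_j)\,\eta(B_j(x)),\qquad S_j=\sum_{i\le j}A_i,\qquad M_j(x)=P(x,s_j)\,\omega(B_j(x)).$$
Thus $\mathbb J\eta=\sum_jA_j$. Since $(p+1)\alpha<2+2\alpha\le N-k$, Lemma 2.1 gives
$$M_j(x)\approx s_j^2\,\phi(x,s_j)^{p-1}. \tag{5.1}$$

**Lemma 5.1.** *(i) If $y\in B_j(x)$, then $S_j(y)\lesssim S_j(x)$.*

*(ii) For every $\ell>0$, we have $\sum_jM_jS_j^\ell\lesssim\sum_jM_jA_j^\ell$ at every point of $\overline\Omega$.*

*Proof.* (i) For $i\le j$ we have $B_i(y)\subset B_{i-1}(x)$. So $A_i(y)\lesssim A_{\max\{i-1,0\}}(x)$ by (2.1).

(ii) Let $\delta=2-(p-1)\max\{\alpha,0\}>0$. The function $s^{2-\delta}\phi(x,s)^{p-1}$ is nondecreasing in $s$. By (5.1), $M_j\lesssim2^{-\delta(j-i)}M_i$ for $i\le j$. Also $S_j\lesssim\max_{i\le j}2^{\delta(j-i)/(2\ell)}A_i$. Hence
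$$M_jS_j^\ell\lesssim\sum_{i\le j}2^{-\delta(j-i)/2}M_iA_i^\ell ,$$
and we sum over $j$. ∎

**Lemma 5.2.** $\displaystyle\int(\mathbb J\eta)^p\,d\omega\approx\int\sum_jM_jA_j^{p-1}\,d\eta .$

*Proof.* Telescoping $S_j^p$ gives
$$\sum_jA_j^p\le(\mathbb J\eta)^p\le p\sum_jA_jS_j^{p-1}.$$
By Tonelli's theorem, (2.1) and Lemma 5.1(i),
$$\int A_jS_j^{p-1}d\omega=\int\!\!\int_{B_j(y)}P(x,s_j)S_j(x)^{p-1}\,d\omega(x)\,d\eta(y)\lesssim\int M_jS_j^{p-1}d\eta .$$
Lemma 5.1(ii) now gives the upper bound.

For the lower bound, write $\int A_j^p\,d\omega$ as a double integral in the same way, and keep only $x\in B_{j+1}(y)$. For such $x$ we have $B_{j+1}(y)\subset B_j(x)$, so
$$\int A_j^p\,d\omega\gtrsim\int M_{j+1}A_{j+1}^{p-1}\,d\eta .$$
The remaining term satisfies $\int M_0A_0^{p-1}d\eta\approx\eta(\overline\Omega)^p\approx\int A_0^p\,d\omega$. ∎

### 5.2. Necessary and sufficient conditions for existence

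**Proof of Theorem 1.3, statements 1–4.** Write $\lambda_E=\mathbf 1_E\lambda$. By Lemma 2.3,
$$\mathbb G[\mathbf 1_E\tau]+\mathbb K[\mathbf 1_E\nu]\approx\phi\,\mathbb J\lambda_E,\qquad \mathbb G[(\phi v)^p]\approx\phi\,\mathbb J[v^p\omega]\quad(v\ge0).$$
Proposition 3.1 with $\varphi=\phi$ shows that $w<\infty$ a.e. So statements 2 and 3 read
$$\int_E(\mathbb J\lambda_E)^pd\omega\le C\lambda(E),\qquad\qquad \mathbb J[(\mathbb J\lambda)^p\omega]\le C\,\mathbb J\lambda\ \text{ a.e.}$$
We introduce the further condition
$$\int_X(\mathbb J\lambda_E)^p\,d\omega\le C\lambda(E)\quad\text{for all Borel sets }E\subset\overline\Omega, \tag{5.2}$$
which clearly implies statement 2. In this proof, constants may depend on the constant in the statement being assumed.

*1 ⇒ (5.2).* Let $v=u/\phi$ and $\eta=v^p\omega+\varepsilon\lambda$. Then $v\approx\mathbb J\eta$ a.e., and $\eta$ is finite because $J\gtrsim1$. With $0/0=0$, put
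$$\mathcal M(x)=\sup_j\frac{\varepsilon\lambda(E\cap B_j(x))}{\eta(B_j(x))}\le1 .$$
Comparing the sums term by term gives $\varepsilon\,\mathbb J\lambda_E\le\mathcal M\,\mathbb J\eta$. The weak type bound for the centred maximal function of a Radon measure [M, Theorem 2.19] gives $\eta(\mathcal M>t)\le C_N\,\varepsilon\lambda(E)/t$. Therefore
$$\varepsilon^p\int(\mathbb J\lambda_E)^pd\omega\lesssim\int\mathcal M^pv^p\,d\omega\le\int\mathcal M^p\,d\eta\lesssim\varepsilon\lambda(E)\int_0^1t^{p-2}dt .$$

*2 ⇒ 3.* Take $\eta=\lambda$ in Section 5.1. Fix $x$, and write $B_j,A_j,S_j,M_j$ for their values at $x$.

For $y\in B_j$ we have $B_j\subset B_{j-1}(y)$, so $\mathbb J\lambda_{B_j}(y)\gtrsim A_j$. Statement 2 with $E=B_j$ gives $\omega(B_j)A_j^p\lesssim\lambda(B_j)$. Multiplying by $P(x,s_j)$, we get
$$M_jA_j^p\lesssim A_j . \tag{5.3}$$

For $y\in B_j$ and $i>j$ we have $B_i(y)\subset B_{j-1}$. With Lemma 5.1(i), this gives $\mathbb J\lambda(y)\lesssim\mathbb J\lambda_{B_{j-1}}(y)+S_j$. Statement 2 with $E=B_{j-1}$ then gives
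$$\int_{B_j}(\mathbb J\lambda)^pd\omega\lesssim\lambda(B_{j-1})+\omega(B_j)S_j^p .$$
Multiply by $P(x,s_j)$ and sum over $j$. By (2.1), Lemma 5.1(ii) and (5.3),
$$\mathbb J[(\mathbb J\lambda)^p\omega](x)\lesssim\sum_jA_j+\sum_jM_jS_j^p\lesssim\sum_jA_j=\mathbb J\lambda(x).$$

*3 ⇒ 1.* Let $2^p\varepsilon^{p-1}C\le1$. The iterates $u_0=0$, $u_{n+1}=\mathbb G[u_n^p]+\varepsilon w$ increase and stay below $2\varepsilon w$. Their limit is a positive solution.

*(5.2) ⇒ 4.* If $f\ge0$ and $\mathbb J[f\omega]\ge1$ on $E$, then
$$\lambda(E)\le\int_E\mathbb J[f\omega]\,d\lambda\approx\int f\,\mathbb J\lambda_E\,d\omega\lesssim\|f\|_{L^{p'}(\omega)}\,\lambda(E)^{1/p}.$$
Hence $\lambda(E)\lesssim\int f^{p'}d\omega$, and we take the infimum over $f$.

*4 ⇒ (5.2).* Let $f\ge0$ with $\|f\|_{L^{p'}(\omega)}\le1$. The set $\{\mathbb J[f\omega]>t\}$ has capacity at most $t^{-p'}$. Therefore
$$\int f\,\mathbb J\lambda_E\,d\omega\approx\int_E\mathbb J[f\omega]\,d\lambda\lesssim\int_0^\infty\min\{\lambda(E),t^{-p'}\}\,dt\lesssim\lambda(E)^{1/p}.$$
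Now (5.2) follows by duality. ∎

### 5.3. Boundary data and Bessel capacities

Let $n=\dim\Gamma\ge1$, and let $\mathcal B_\theta$ be the Bessel kernel of order $\theta$ in $\mathbb R^n$. The Bessel capacity is
$$\mathrm{Cap}_{\theta,p'}(F)=\inf\{\|f\|_{L^{p'}}^{p'}:\ f\ge0,\ \mathcal B_\theta*f\ge1\text{ on }F\}.$$
Cover $\Gamma$ by finitely many compact sets $\Gamma_i$, each contained in the domain of a chart $T_i$ with values in $\mathbb R^n$. As in [GN2], put
$$\mathrm{Cap}^\Gamma_{\theta,p'}(E)=\sum_i\mathrm{Cap}_{\theta,p'}\big(T_i(E\cap\Gamma_i)\big).$$

For a measure $\eta\ge0$ on a Euclidean space, let
$$\mathcal W(\eta)=\int\!\!\int_0^1\big(s^{\theta p'-n}\eta(B(y,s))\big)^{p-1}\,\frac{ds}{s}\,d\eta(y).$$
We use two classical facts.

- *Wolff's inequality* ([HW], [AH, Section 4.5]). If $0<\theta p'\le n$, then $\|\mathcal B_\theta*\eta\|_{L^p}^p\approx\mathcal W(\eta)$ for measures $\eta\ge0$ on $\mathbb R^n$.
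- *Duality* ([AH, Theorem 2.5.1]). For compact $F$,
$$\mathrm{Cap}(F)^{1/p'}=\sup\Big\{\eta(F):\ \eta\in\mathfrak M^+(F),\ \Big\|\int J(x,\cdot)\,d\eta(x)\Big\|_{L^p(\omega)}\le1\Big\}.$$
The same formula holds for $\mathrm{Cap}_{\theta,p'}$, with $\|\mathcal B_\theta*\eta\|_{L^p}$ in the constraint. The theorem applies because both kernels are lower semicontinuous.

**Proof of Theorem 1.3, statement 5.** Consider measures $\eta\ge0$ carried by a fixed compact set, and let $|\eta|$ be the total mass. Covering that set by finitely many small balls shows that $\mathcal W(\eta)\gtrsim|\eta|^p$. The same holds if the upper limit $1$ in $\mathcal W$ is replaced by any other positive number.

This has two consequences. First, changing the upper limit, or applying a bi-Lipschitz map, changes $\mathcal W$ only by a bounded factor. Second, Wolff's inequality remains true for such measures when $\theta p'>n$. In that case $\mathcal B_\theta\in L^p$, and both sides are $\approx|\eta|^p$.

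For $y\in\Gamma$, (5.1) gives
$$M_j(y)P(y,s_j)^{p-1}\approx s_j^{2-(N-2)(p-1)}\phi(y,s_j)^{1-p}\approx s_j^{(\theta p'-n)(p-1)}.$$
Here we used $\phi(y,s)\approx s$ on $\partial\Omega$. On $\Sigma$ we used $\phi(y,s)\approx s^{-\alpha}$ and $N-2-\alpha=k+\alpha_+$.

Let $\eta$ be carried by $\Gamma_i$, and let $\bar\eta$ be its image under $T_i$. Lemma 5.2 and Wolff's inequality give
$$\|\mathbb J\eta\|_{L^p(\omega)}^p\approx\mathcal W(\eta)\approx\mathcal W(\bar\eta)\approx\|\mathcal B_\theta*\bar\eta\|_{L^p}^p .$$
By duality, $\mathrm{Cap}(F)\approx\mathrm{Cap}_{\theta,p'}(T_iF)$ for compact $F\subset\Gamma_i$. Since $\mathrm{Cap}$ is monotone and subadditive, it follows that $\mathrm{Cap}(F)\approx\mathrm{Cap}^\Gamma_{\theta,p'}(F)$ for compact $F\subset\Gamma$.

By inner regularity of $\nu$, statements 4 and 5 need only be checked on compact subsets of $\Gamma$. Hence they are equivalent. ∎
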